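\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\B}{{\mathcal B}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\I}{{\mathcal I}}
\begin{document}

\title{Two-loop CP-odd contributions to the $Z\gamma V^*$ and $ZZV^*$ vertices from two mixed charged scalar bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two charged scalar bosons with a nondiagonal coupling to the $Z$ boson have been reported to induce CP-violating trilinear neutral gauge boson couplings at one loop. That contribution vanishes identically. We calculate the first nonvanishing one, which arises at two loops, in a renormalizable model that contains such a pair and two further scalar singlets. All six CP-odd form factors $h_{1,2}^V$ and $f_4^V$ ($V=\gamma,Z$) are induced, including those of the $Z\gamma\gamma^*$ vertex. We obtain $h_1^V$ and $f_4^V$ at low energy for arbitrary masses and mixing, and the momentum dependence of all six when the two further singlets are heavy. The effect appears at dimension eight, whereas the one-loop $f_4^Z$ of the two-Higgs doublet model appears at dimension twelve. It violates the relation $h_1^Z=-f_4^\gamma$ implied by the usual three-operator basis. We also derive a bound on the low-energy form factors that is independent of the masses and mixing of the charged pair. It is about $2\times10^{-9}$ for couplings of order one and singlets at 300 GeV.
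\end{abstract}

\maketitle

\section{Introduction}

The production of $Z\gamma$ and $ZZ$ pairs probes the trilinear neutral gauge boson couplings (TNGBCs), which are absent at the tree level in the standard model (SM). When one boson $V=\gamma,Z$ is off shell, their CP-violating part is described by the form factors $h_1^V$, $h_2^V$ and $f_4^V$ \cite{Hagiwara,GLR}. LHC data give $|f_4^V|<8\times10^{-4}$ \cite{CMS}. Such limits are commonly interpreted in terms of dimension-eight operators, the lowest $SU(2)_L\times U(1)_Y$ invariant ones that contain TNGBCs \cite{Degrande,EHX}. The CP-even operators have been obtained from loops of heavy fermions \cite{Cepedello,EllisUV}. We know of no renormalizable model from which the CP-odd ones have been derived.

Existing CP-odd calculations concern mainly $f_4^Z$. It is induced at one loop by three neutral scalars, as in the two-Higgs doublet model (THDM) \cite{Chang,GOO,Belusca} and in inert models \cite{Cordero}, or by flavor-changing fermion couplings \cite{Hernandez}. In the THDM it first appears at dimension twelve \cite{Belusca}. Moyotl, Tavares-Velasco and Toscano \cite{Moyotl} proposed another source, two charged scalars with a complex nondiagonal $Z$ coupling. They reported one-loop values of $h_{1,2}^Z$ and $f_4^{\gamma,Z}$ between $10^{-7}$ and $10^{-3}$, up to coupling factors.

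The diagonal couplings of the photon obstruct this mechanism. Chang, Keung and Pal noted that they forbid a one-loop $f_4^\gamma$ in the THDM \cite{Chang}, and Degrande estimated the CP-odd dimension-eight coefficients by two-loop power counting \cite{Degrande}. The work closest to ours is that of Keus \cite{Keus}. She pointed out that the phases of the $Z$ couplings of charged scalars cancel in the one-loop $ZZ\gamma$ vertex and that $ZZZ$ requires three distinct scalars. She also identified two-loop diagrams of an inert three-doublet model that avoid the cancellation. To our knowledge, no two-loop CP-odd TNGBC has been evaluated.

In this work we carry out such an evaluation, with two mixed charged scalars as in Ref.~\cite{Moyotl}. The main results are Eqs.~(\ref{main}), (\ref{h1s}), (\ref{h2s}) and (\ref{f4s}). Section II fixes the conventions and Sec.~III contains the calculation. Checks, the effective operators and the size of the form factors are discussed in Sec.~IV, and we conclude in Sec.~V.

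\section{Neutral gauge boson vertex functions}

Let the three bosons have incoming momenta $p_n$ and polarizations $e_n$. Leg 1 is an on-shell $Z$, leg 2 is an on-shell photon or $Z$, and leg 3 is $V^*$, with $p_3^2=s$. As usual $V^*$ is attached to a conserved current, so $e_n\cdot p_n=0$ for every leg. We define
\begin{align}
\tau_1&=(e_1\cdot p_3)(e_2\cdot e_3),&\tau_2&=(e_2\cdot p_1)(e_3\cdot e_1),\nonumber\\
\tau_3&=(e_3\cdot p_2)(e_1\cdot e_2),&\tau_0&=(e_1\cdot p_3)(e_2\cdot p_1)(e_3\cdot p_2).
\end{align}
The CP-odd Feynman rules ${\mathcal V}=ie\Gamma$ of Ref.~\cite{GLR} then read
\begin{align}
{\mathcal V}_{Z\gamma V^*}&=e\,\frac{s-m_V^2}{m_Z^2}\left\{h_1^V(\tau_1+\tau_3)+\frac{h_2^V}{m_Z^2}\left[\tau_0-\frac{s-m_Z^2}{2}\,\tau_1\right]\right\},\label{VZg}\\
{\mathcal V}_{ZZV^*}&=-e\,\frac{s-m_V^2}{m_Z^2}\,f_4^V(\tau_1-\tau_2).\label{VZZ}
\end{align}
Constant $h_1^V$ and $f_4^V$ correspond to the three-derivative Lagrangian
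\begin{equation}
{\mathcal L}=-\frac{e}{m_Z^2}\sum_{V}(\partial^\rho V_{\rho\mu})\left(h_1^VF^{\mu\nu}-f_4^VZ^{\mu\nu}\right)Z_\nu ,\label{Leff}
\end{equation}
while $h_2^V$ requires five derivatives. We write $s_W$, $c_W$ and $t_W$ for the sine, cosine and tangent of the weak angle, and set
\begin{equation}
g_0=\frac{1}{2s_Wc_W},\qquad \xi_\gamma=1,\qquad \xi_Z=-t_W .
\end{equation}

\section{$Z\gamma V^*$ and $ZZV^*$ CP-odd form factors}

\subsection{One-loop contribution}

Consider any number of scalars $\Phi_i$ with charge $Q$ and masses $m_i$. Their covariant derivative is $D_\mu=\partial_\mu+ie(QA_\mu+g^ZZ_\mu)$, where $g^Z$ is a Hermitian matrix. For later use we let leg $n$ couple through a general Hermitian matrix $T_n$, with vertex $-iT_n\,e_n\cdot(k+k')$. A bubble diagram is proportional to $e_n\cdot p_n$, where $n$ is the leg that sits alone at its vertex. Only triangles therefore contribute.

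Put the states $i,j,k$ on the lines opposite to legs $1,2,3$, with Feynman parameters $x_1,x_2,x_3$. In terms of the shifted loop momentum $\ell$, the numerator is
\[
8\,(e_1\cdot\ell+x_1e_1\cdot p_3)(e_2\cdot\ell+x_2e_2\cdot p_1)(e_3\cdot\ell+x_3e_3\cdot p_2).
\]
Reversing the charge flow changes its sign and conjugates the product of couplings. The sum of the two orientations is
\begin{align}
{\mathcal V}&=\frac{1}{2\pi^2}\sum_{ijk}{\rm Im}\big[(T_3)_{ji}(T_2)_{ik}(T_1)_{kj}\big]\int[dx]\left\{(x_1\tau_1+x_2\tau_2+x_3\tau_3)\ln\Delta+\frac{2x_1x_2x_3}{\Delta}\,\tau_0\right\},\label{tri}\\
\Delta&=x_1m_i^2+x_2m_j^2+x_3m_k^2-x_2x_3p_1^2-x_3x_1p_2^2-x_1x_2p_3^2-i0,\nonumber
\end{align}
with $[dx]=d^3x\,\delta(1-x_1-x_2-x_3)$. The ultraviolet divergence is proportional to ${\rm Im\,tr}(T_3T_2T_1)$. It vanishes whenever two of the matrices commute, as they do in every term considered below.

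If one leg is a photon, the product of couplings is proportional to $|g^Z_{ij}|^2$. If two legs are photons, it is proportional to $g^Z_{ii}$. Both are real, so $h_{1,2}^V=f_4^\gamma=0$. For three $Z$ bosons, $g^Z_{ji}g^Z_{ik}g^Z_{kj}$ is real unless $i,j,k$ are all different. Two charged scalars thus induce no form factor at one loop.

This agrees with Refs.~\cite{Chang,Keus} and disagrees with Ref.~\cite{Moyotl}. The Lagrangian of Ref.~\cite{Moyotl} is of the present form, since after adding the Hermitian conjugate it depends only on $g^Z_{ij}+g^{Z*}_{ji}$. The factor ${\rm Im}(g^Z_{ij}g^{Z*}_{ji})$ that multiplies the form factors found there changes under a rephasing of $\Phi_j$, so it cannot appear in a vertex of gauge bosons.

\subsection{The model and its two-loop effective action}

We add to the SM a scalar doublet $\eta$ with hypercharge $1/2$, two scalar singlets $S$ and $X$ with hypercharge $1$, and a real neutral singlet $\phi$. One parity reverses the signs of $\eta,S,X$, and a second one reverses those of $X,\phi$. Let $H$ be the SM doublet and $\Sigma=\eta^Ti\sigma^2H=\eta^+H^0-\eta^0H^+$. The most general renormalizable potential is
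\begin{equation}
V=V_0+\left[\mu\,\Sigma^\dagger S+\phi X^\dagger(\kappa S+\lambda\Sigma)+\lambda_5(H^\dagger\eta)^2+\lambda_6(X^\dagger S)^2+{\rm H.c.}\right],
\end{equation}
where $V_0$ has real coefficients and is insensitive to the phase of each multiplet. We work in the vacuum that preserves both parities, with $\langle H^0\rangle=v/\sqrt2$. In the basis $(\eta^+,S)$,
\begin{equation}
M^2=\begin{pmatrix}M_\eta^2&\delta\\ \delta^*&M_S^2\end{pmatrix},\qquad \delta=\frac{\mu v}{\sqrt2},\qquad g^Z=-t_W+g_0\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{equation}
The eigenstates $\Phi_{1,2}$ have masses $m_{1,2}$ and mixing angle $\theta$, so that
\begin{equation}
g^Z_{11}=g_0\cos^2\theta-t_W,\qquad g^Z_{22}=g_0\sin^2\theta-t_W,\qquad |g^Z_{12}|=g_0|\sin\theta\cos\theta| .
\end{equation}
They couple to the other two singlets through $-\phi X^\dagger\chi+{\rm H.c.}$, where
\begin{equation}
\chi=\frac{\lambda v}{\sqrt2}\,\eta^++\kappa S\equiv\kappa_1\Phi_1+\kappa_2\Phi_2 .
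\end{equation}
The rephasing invariant that will control the result is
\begin{equation}
\I=\frac{v^2}{2}\,{\rm Im}(\lambda\mu\kappa^*).
\end{equation}

We first identify the diagrams. A rephasing of $\eta$, $S$ and $X$ makes $\lambda_5$, $\mu$ and $\lambda_6$ real. The Kobayashi-Maskawa phase needs four $W$ vertices on a quark loop and does not enter at two loops. A CP-odd diagram must therefore contain a $\kappa$ or $\lambda$ vertex. These vertices come in pairs, because all others are even in $\phi$.

In a one-particle irreducible diagram each of these vertices has at least three internal legs, so one pair already uses up two loops. The parities force the pair to be joined by a $\phi$ line, an $X$ line and a $\Phi$ line, with the external bosons attached to the last two. No gauge or Goldstone boson propagates, so the result is gauge independent.

Nothing else contributes. Counterterm insertions only change the Hermitian mass and kinetic matrices, and give zero by Sec.~III\,A. Reducible diagrams contain either a CP-conserving one-loop TNGBC or a scalar-vector mixing proportional to $e_n\cdot p_n$.

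All attachments of the external bosons are summed by working in a background field. We define
\begin{equation}
\B_\mu=g'B_\mu=e(A_\mu-t_WZ_\mu),\qquad z_\mu=eg_0Z_\mu,\qquad P_\mu=i\partial_\mu-\B_\mu,\qquad J_\mu=\partial^\nu\B_{\nu\mu}.
\end{equation}
The covariant momentum is $P$ for $S$ and $X$, and $P-z$ for $\eta^+$. The $\phi X$ loop adds to the Lagrangian the term $\chi^\dagger K\chi$, with
\begin{equation}
K=-i\int\frac{d^dk}{(2\pi)^d}\,\frac{1}{k^2-m_\phi^2}\,\frac{1}{(P-k)^2-m_X^2}.\label{K}
\end{equation}
The two-loop effective action is ${\rm Tr}[K\langle\chi\chi^\dagger\rangle]$. Inverting the kinetic operator of $(\eta^+,S)$ gives $\langle\eta^+S^\dagger\rangle=i\delta\,G_\eta G_S$ and $\langle S\eta^-\rangle=i\delta^*G_SG_\eta$, where
\begin{equation}
G_S=(P^2-M_S^2)^{-1},\qquad G_\eta=\left[(P-z)^2-M_\eta^2-|\delta|^2G_S\right]^{-1}.
\end{equation}
The CP-odd part of the action is the part that is odd under conjugation of the couplings, namely $-\I\,{\rm Tr}(K[G_\eta,G_S])$.

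Any function of $P^2$ commutes with $G_S$ and so drops out of this trace. Let $K_0(p^2)$ be Eq.~(\ref{K}) in zero field, and let $\hat K=K-K_0(P^2)$. Using $[G_\eta,G_S]=G_S[P^2,G_\eta]G_S$, we obtain
\begin{equation}
\Gamma_{\rm odd}=-\I\;{\rm Tr}\left(\hat K\,G_S\,[P^2,G_\eta]\,G_S\right).\label{trace}
\end{equation}
This is the complete CP-odd two-loop contribution, for all masses and momenta. The divergence of $K$ is a constant and cancels in $\hat K$.

\subsection{Low-energy form factors for arbitrary masses}

We expand Eq.~(\ref{trace}) in derivatives of the gauge fields by the method of symbols, which was applied to one-loop CP violation in Ref.~\cite{Salcedo}. An operator is represented by its Weyl symbol, a function of the position and of the kinetic momentum $p$. At the lowest nonvanishing order, operator products become ordinary products and ${\rm Tr}\to\int d^4x\,d^4p/(2\pi)^4$. Since $[P_\mu,f(x)]=i\partial_\mu f$ and $[P_\mu,P_\nu]=-i\B_{\mu\nu}$, we also have
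\begin{equation}
[P^2,O]\to2i\,{\mathcal D}O,\qquad {\mathcal D}=p^\mu\left(\partial_\mu-\B_{\mu\nu}\frac{\partial}{\partial p_\nu}\right),\qquad{\mathcal D}p^2=0.\label{D}
\end{equation}

The symbol of $\hat K$ vanishes at zeroth order by construction. It vanishes at first order because $p^\mu p^\nu\B_{\mu\nu}=0$. At second order, Lorentz and gauge invariance allow
\begin{equation}
\hat K\to2r(u)\,p\cdot J+b(u)\,(p\B)^2+c(u)\,\B_{\mu\nu}\B^{\mu\nu},\label{symb}
\end{equation}
where $u=-p^2$ and $(p\B)^2=p^\mu\B_{\mu\rho}\,p_\nu\B^{\nu\rho}$. The commutator supplies one more derivative. Thus $\Gamma_{\rm odd}$ starts at three derivatives, the order of Eq.~(\ref{Leff}), and only these leading symbols are needed. Below we use
\begin{equation}
\Omega(u)=(1-x)m_X^2+xm_\phi^2+x(1-x)u .
\end{equation}

To find $r$, take the matrix element of Eq.~(\ref{K}) between momenta $p$ and $p'=p+q$, to first order in a transverse field $\B_\mu$. It equals
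\begin{equation}
-\frac{\B\cdot(p+p')}{16\pi^2}\int_0^1dx\,dt\;\frac{x(1-x)}{\Omega\big(-tp'^2-(1-t)p^2\big)-(1-x)^2t(1-t)q^2}.
\end{equation}
At $q^2=0$ this is $-\B\cdot(p+p')[K_0(p'^2)-K_0(p^2)]/(p'^2-p^2)$, which is the matrix element of $K_0(P^2)$. The term linear in $q^2$ therefore belongs to $\hat K$. With $J_\mu=-q^2\B_\mu$ it gives
\begin{equation}
r(u)=\frac{1}{96\pi^2}\int_0^1dx\,\frac{x(1-x)^3}{\Omega(u)^2}.\label{r}
\end{equation}

To find $b$, take a constant magnetic field of strength $\B$. The symbol of $e^{TP^2}$ is then known exactly \cite{Schwinger}:
\begin{equation}
\frac{\exp\left[Tp_\parallel^2-p_\perp^2\tanh(T\B)/\B\right]}{\cosh T\B}=e^{Tp^2}\left[1-\frac{T^3}{3}(p\B)^2-\frac{T^2\B^2}{2}+\dots\right].
\end{equation}
Here $p^2=p_\parallel^2-p_\perp^2$ and $(p\B)^2=-\B^2p_\perp^2$. Give the $X$ and $\phi$ lines the proper times $(1-x)w$ and $xw$. Both $K$ and $K_0(P^2)$ become integrals with the measure $dx\,dw\,e^{-w\Omega}/(16\pi^2w)$.

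In $K$ we have $T=(1-x)w$, and the Gaussian integral over $k$ replaces $p-k$ by $xp$, up to a contribution to $c$. The coefficient of $(p\B)^2$ is $-w^3x^2(1-x)^3/3$. In $K_0(P^2)$ we have $T=x(1-x)w$, and the coefficient is $-w^3x^3(1-x)^3/3$. Integrating the difference over $w$ gives
\begin{equation}
b(u)=-\frac{1}{24\pi^2}\int_0^1dx\,\frac{x^2(1-x)^4}{\Omega(u)^3}=2r'(u).\label{b}
\end{equation}

The leading symbol of $G_\eta$ is $(D-2p\cdot z+z^2)^{-1}$, where
\begin{equation}
-\frac1D=\frac{u+M_S^2}{(u+m_1^2)(u+m_2^2)}=\frac{\cos^2\theta}{u+m_1^2}+\frac{\sin^2\theta}{u+m_2^2}.
\end{equation}
With $U=[(u+m_1^2)(u+m_2^2)]^{-2}$, the remaining factor in Eq.~(\ref{trace}) becomes
\begin{equation}
G_S[P^2,G_\eta]G_S\to2i\,U\,{\mathcal D}\left[2p\cdot z-z^2+\frac{4(p\cdot z)^2}{D}+O(z^3)\right].\label{rest}
\end{equation}

We multiply Eqs.~(\ref{symb}) and (\ref{rest}) and keep the terms cubic in the fields. The angular averages are $p^\mu p^\nu\to-ug^{\mu\nu}/4$ and $p^\mu p^\nu p^\rho p^\sigma\to u^2(g^{\mu\nu}g^{\rho\sigma}+g^{\mu\rho}g^{\nu\sigma}+g^{\mu\sigma}g^{\nu\rho})/24$. Total derivatives and terms with $\partial\cdot z$ are dropped. This removes the term with $c$ and, since $\partial\cdot J=0$, the one with $z^2$. Three terms remain:
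\begin{align}
2r\,(p\cdot J)\,(-2p^\mu\B_{\mu\nu}z^\nu)&\to u\,r\;J_\mu\B^{\mu\nu}z_\nu,\\
b\,(p\B)^2\;2p^\mu p^\nu\partial_\mu z_\nu&\to\frac{u^2b}{6}\;J_\mu\B^{\mu\nu}z_\nu,\\
2r\,(p\cdot J)\;p\cdot\partial\,\frac{4(p\cdot z)^2}{D}&\to-\frac{2u^2r}{3D}\;J_\mu z^{\mu\nu}z_\nu .
\end{align}
The second line uses $\partial_\mu(\B^{\mu\rho}\B^\nu{}_\rho)=\B^{\nu\rho}J_\rho+\partial^\nu(\B_{\rho\sigma}\B^{\rho\sigma})/4$. The Wick rotation gives $\int d^4p/(2\pi)^4=i\int u\,du/16\pi^2$, so
\begin{equation}
{\mathcal L}_{\rm odd}=\frac{\I}{8\pi^2}\int_0^\infty du\;U\,J_\mu\left[\left(u^2r+\frac{u^3b}{6}\right)\B^{\mu\nu}-\frac{2u^3r}{3D}\,z^{\mu\nu}\right]z_\nu .
\end{equation}
By Eq.~(\ref{b}) the term in parentheses is $(u^3r)'/3$. An integration by parts, with no boundary terms, yields
\begin{align}
{\mathcal L}_{\rm odd}&=\frac{\I}{12\pi^2}\,J_\mu\left[(\K_1+\K_2)\B^{\mu\nu}+(\K_1\cos^2\theta+\K_2\sin^2\theta)z^{\mu\nu}\right]z_\nu,\label{Lodd}\\
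\K_i&=\int_0^\infty\frac{u^3\,r(u)\,du}{(u+m_i^2)(u+m_1^2)^2(u+m_2^2)^2}.\label{Ki}
\end{align}
Comparison with Eq.~(\ref{Leff}) gives our first main result,
\begin{equation}
\boxed{\;h_1^V=-\xi_V\,\N\,(\K_1+\K_2),\qquad f_4^V=\xi_V\,\N\left(g^Z_{11}\K_1+g^Z_{22}\K_2\right),\;}\label{main}
\end{equation}
where
\begin{equation}
\N=\frac{e^2g_0m_Z^2\,\I}{12\pi^2}=\frac{\alpha\,m_Z^2v^2\,{\rm Im}(\lambda\mu\kappa^*)}{12\pi s_Wc_W}.
\end{equation}
Equation (\ref{main}) is the leading term when $|s|$ and $m_Z^2$ are small compared with $m_{1,2}^2$ and $m_X^2$. It is exact in the mixing angle and in the ratios of the four scalar masses. The $\K_i$ are finite and strictly positive, so $h_1^\gamma$ and $h_1^Z$ are nonzero whenever ${\rm Im}(\lambda\mu\kappa^*)\neq0$.

\subsection{$Z\gamma V^*$ coupling at finite momentum}

We now take $m_X\sim m_\phi\sim\Lambda$ much larger than $m_{1,2}$, $m_Z$ and $\sqrt{|s|}$, and leave the ratios of the latter scales arbitrary. The large-mass expansion \cite{Smirnov} of Eq.~(\ref{trace}) has two regions. If both loop momenta are of order $\Lambda$, the result is local. It has at least three derivatives, so it is of order $\I/\Lambda^6$. If the $\Phi$ momentum is small, $\hat K$ becomes the local operator
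\begin{equation}
\hat K=r_0\{P^\mu,J_\mu\}+c(0)\,\B_{\mu\nu}\B^{\mu\nu}+O(\Lambda^{-6}),\qquad r_0=r(0).
\end{equation}
For $m_X=m_\phi=\Lambda$ one has $r_0=1/(1920\pi^2\Lambda^4)$. The second region therefore dominates, with relative corrections of order $\max(m_i^2,m_Z^2,|s|)/\Lambda^2$ up to logarithms.

The terms of $\hat K$ with two gauge fields only produce bubbles, which vanish. The term with one field is a transition charge radius of the $\Phi_i$. It shifts the coupling matrix of a boson $V$ of momentum $p$ by
\begin{equation}
\delta T=e\,\xi_V\,p^2r_0\,\rho,\qquad\rho_{ij}=\kappa_i^*\kappa_j .
\end{equation}
The two-loop vertex is thus Eq.~(\ref{tri}) expanded to first order in $\delta T$. Evaluating ${\rm Im\,tr}(g^ZM^2\rho)$ in the mass basis and in the basis $(\eta^+,S)$ gives
\begin{equation}
(m_2^2-m_1^2)\,{\rm Im}(g^Z_{12}\rho_{21})=g_0\,\I .\label{inv}
\end{equation}
The phase of $g_{12}^Z$ now has a physical meaning, because it can be compared with that of $\rho_{12}$.

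If leg 2 is a real photon, $T_2=e$ and $k=i$. The shift acts on leg 3 and, for $V=Z$, also on leg 1 with the opposite imaginary part. Hence
\begin{equation}
{\rm Im}\big[(T_3)_{ji}(T_2)_{ii}(T_1)_{ij}\big]=e^3\xi_V(s-m_V^2)\,r_0\,{\rm Im}(g^Z_{ij}\rho_{ji}).
\end{equation}
Set $x_2=y$, $x_1=(1-y)t$ and $x_3=(1-y)(1-t)$. For $(i,j)=(1,2)$ the denominator becomes $\Delta_y(s_t)$, where
\begin{equation}
\Delta_y(s)=(1-y)m_1^2+ym_2^2-y(1-y)s-i0,\qquad s_t=ts+(1-t)m_Z^2 .
\end{equation}
The term $(i,j)=(2,1)$ has the opposite sign and takes the same form after $y\to1-y$. The sum involves only
\begin{equation}
\beta(s)\equiv\frac{1}{m_1^2-m_2^2}\int_0^1dy\,(1-2y)\ln\Delta_y(s)=\frac{B_0(s,m_1^2,m_2^2)-B_0(0,m_1^2,m_2^2)}{s}.
\end{equation}
Here $B_0$ is the Passarino-Veltman two-point function. The second equality holds because $\int dy\,(\partial_y\Delta_y)\ln\Delta_y$ does not depend on $s$. Equations (\ref{tri}) and (\ref{inv}) give
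\begin{equation}
{\mathcal V}_{Z\gamma V^*}=-6e\,\frac{s-m_V^2}{m_Z^2}\,\xi_V\N r_0\int_0^1dt\left\{\left[t\tau_1+(1-t)\tau_3\right]\beta(s_t)-2t(1-t)\,\tau_0\,\beta'(s_t)\right\}.
\end{equation}
Since $\int dt\,(2t-1)\beta(s_t)=(s-m_Z^2)\int dt\,t(1-t)\beta'(s_t)$, this has the gauge-invariant form (\ref{VZg}), with
\begin{align}
h_1^V(s)&=-6\,\xi_V\N r_0\int_0^1dt\,(1-t)\,\beta(s_t),\label{h1s}\\
h_2^V(s)&=12\,\xi_V\N r_0\,m_Z^2\int_0^1dt\,t(1-t)\,\beta'(s_t).\label{h2s}
\end{align}

\subsection{$ZZV^*$ coupling at finite momentum}

In the same limit, the two on-shell $Z$ bosons couple through one Hermitian matrix. The matrix of leg 3 is its value at $s=m_V^2$ plus $e\xi_V(s-m_V^2)r_0\rho$. The first part does not contribute, by Sec.~III\,A. For the second part we use ${\rm Im}(\rho_{ji}g^Z_{ik}g^Z_{kj})=g^Z_{kk}{\rm Im}(g^Z_{ij}\rho_{ji})$, which holds for two states.

The exchange $i\leftrightarrow j$ reverses the sign of this factor and amounts to $x_1\leftrightarrow x_2$ in $\Delta$. The structures $\tau_3$ and $\tau_0$ thus cancel, and $\tau_1$ and $\tau_2$ have opposite coefficients, as Eq.~(\ref{VZZ}) requires. We obtain
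\begin{align}
f_4^V(s)&=\frac{6\,\xi_V\N r_0}{m_1^2-m_2^2}\sum_{k=1,2}g^Z_{kk}\int[dx]\,(x_1-x_2)\ln\Delta_k,\label{f4s}\\
\Delta_k&=x_1m_1^2+x_2m_2^2+x_3m_k^2-x_3(1-x_3)m_Z^2-x_1x_2s-i0 .\nonumber
\end{align}

\section{Results and discussion}

\subsection{Consistency checks}

Equation (\ref{main}) came from a phase-space integral, and Eqs.~(\ref{h1s}) and (\ref{f4s}) came from triangle diagrams. They must agree for heavy $X,\phi$ and small external momenta. In that limit $r(u)\to r_0$, and combining the denominators of Eq.~(\ref{Ki}) gives
\begin{equation}
\K_k\to6r_0\int[dx]\,\frac{x_1x_2}{\Delta_k},\qquad \K_1+\K_2\to3r_0\int_0^1dy\,\frac{y(1-y)}{\Delta_y(0)}=3r_0\,\beta(0).\label{lim}
\end{equation}
The second relation reproduces Eq.~(\ref{h1s}). The first reproduces Eq.~(\ref{f4s}), because at zero momenta an integration by parts gives $\int[dx](x_1-x_2)\ln\Delta_k=(m_1^2-m_2^2)\int[dx]\,x_1x_2/\Delta_k$. The agreement includes the signs and holds for all $m_1$, $m_2$ and $\theta$.

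This comparison does not test $b$, which can be checked for $m_\phi\gg m_X$. Expanding the $\phi$ propagator gives $K\supset-p\cdot j_X/m_\phi^4+2p_\mu p_\nu T_X^{\mu\nu}/m_\phi^6$, where $j_X$ and $T_X$ are the vacuum current and stress tensor of $X$. Their logarithms follow from the vacuum polarization term $-L\,\B_{\mu\nu}\B^{\mu\nu}/4$ of scalar electrodynamics, with $L=\ln(m_\phi^2/m_X^2)/48\pi^2$. One has $j_X=-LJ$ and, up to a trace, $T_X^{\mu\nu}=-L\,\B^{\mu\rho}\B^\nu{}_\rho$. Then $r\simeq L/2m_\phi^4$ and $b\simeq-2L/m_\phi^6$, in agreement with Eqs.~(\ref{r}) and (\ref{b}).

\subsection{Dimension-eight operators}

At lowest order in $v$ the mass eigenstates are $\eta^+$ and $S$, and we call the integrals (\ref{Ki}) $\K_\eta$ and $\K_S$. In the vacuum, $H^\dagger i\overleftrightarrow{D}_\nu H=-H^\dagger\sigma^3i\overleftrightarrow{D}_\nu H=v^2z_\nu$, and $z=(gW^3-g'B)/2$. The vertices (\ref{Lodd}) are therefore those of
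\begin{equation}
{\mathcal L}_8=\frac{g'\,{\rm Im}(\lambda\mu\kappa^*)}{24\pi^2}\,(\partial^\rho B_{\rho\mu})\left[g'\Big(\K_S+\frac{\K_\eta}{2}\Big)B^{\mu\nu}\,H^\dagger i\overleftrightarrow{D}_\nu H-\frac{g\K_\eta}{2}\,W^{a\mu\nu}\,H^\dagger\sigma^ai\overleftrightarrow{D}_\nu H\right].
\end{equation}
Operators without TNGBCs are not fixed by our calculation. If the new masses and the couplings $\mu$ and $\kappa$ all scale as $M$, the form factors decrease as $M^{-4}$. The one-loop $f_4^Z$ of the THDM decreases as $M^{-8}$ \cite{Belusca}.

In both regimes of Sec.~III, each form factor with $V=Z$ equals $-t_W$ times the one with $V=\gamma$. Equation (\ref{main}) also implies
\begin{equation}
h_1^Z+f_4^\gamma=g_0\,\N\left(\K_1\cos^2\theta+\K_2\sin^2\theta\right),
\end{equation}
which is nonzero whenever $\I\ne0$. The three CP-odd operators of Ref.~\cite{Degrande} give $h_1^Z+f_4^\gamma=0$ for any coefficients. They cannot describe this model unless they are supplemented by the fermionic contact operators generated by the equations of motion. The analogous point for the CP-even operators was made in Ref.~\cite{Cepedello}.

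\subsection{Size of the form factors}

For $m_{1,2}>m_Z/2$, the functions (\ref{h1s}), (\ref{h2s}) and (\ref{f4s}) are regular at $s=m_Z^2$, where the results of Ref.~\cite{Moyotl} peak. The $h_{1,2}^V$ become complex above $s=(m_1+m_2)^2$. For nearly degenerate scalars of mass $m$, with $|s|,m_Z^2\ll m^2\ll\Lambda^2$, we have $\beta=1/6m^2$ and $\beta'=1/60m^4$, so that
\begin{equation}
h_1^V=-\frac{\xi_V\N r_0}{2m^2},\qquad h_2^V=-\frac{m_Z^2}{15m^2}\,h_1^V,\qquad f_4^V=-\frac{1-4s_W^2}{4s_Wc_W}\,h_1^V .
\end{equation}

The low-energy values (\ref{main}) can be bounded for any spectrum. Take $m_2>m_1$, and let now $\Lambda=\min(m_X,m_\phi)$. Equation (\ref{r}) gives $r(u)\le r_0\le1/(1920\pi^2\Lambda^4)$, and Eq.~(\ref{lim}) then gives $\K_1+\K_2\le3r_0\beta(0)$. From $\Delta_y(0)\ge y(m_2^2-m_1^2)$ we get $(m_2^2-m_1^2)\beta(0)\le1/2$. The mass matrix obeys $|\delta|\le(m_2^2-m_1^2)/2$, and $|\I|\le|\delta\lambda\kappa|v/\sqrt2$. Combining these inequalities,
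\begin{equation}
|h_1^\gamma|\le\frac{\alpha\,m_Z^2\,v\,|\lambda\kappa|}{15360\sqrt2\,\pi^3s_Wc_W\Lambda^4}\simeq2.1\times10^{-9}\;|\lambda|\,\frac{|\kappa|}{\Lambda}\left(\frac{300\ {\rm GeV}}{\Lambda}\right)^3,
\end{equation}
for $\alpha=1/128$ and $s_W^2=0.231$. Since $t_W<1$ and $|g^Z_{ii}|<1$, the same bound holds for $h_1^Z$ and $f_4^{\gamma,Z}$. It does not depend on $m_1$, $m_2$ or $\theta$. At $\Lambda=300$ GeV it stays below $4\times10^{-7}$ even for $|\lambda|=|\kappa|/\Lambda=4\pi$, three orders of magnitude under the limit of Ref.~\cite{CMS}.

\section{Conclusions}

Two charged scalars with a nondiagonal $Z$ coupling induce no CP-odd TNGBC at one loop. They induce all six form factors at two loops, once another interaction makes the phase of that coupling physical. In a renormalizable model of this kind we reduced the two-loop contribution to the single trace (\ref{trace}). We evaluated it at low energy for arbitrary masses, and at finite momentum when the two further singlets are heavy. We have not evaluated it when $\sqrt s$ is comparable to the masses of those singlets.

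The result gives explicit coefficients for the CP-odd dimension-eight TNGBCs, including those with photons, and shows that the usual three operators do not suffice to describe them. The low-energy values lie far below the estimates of Ref.~\cite{Moyotl} and the present experimental limits. Since the scalar potential enters at two loops, other models, such as that of Ref.~\cite{Keus}, require their own calculation.

\begin{thebibliography}{99}
\bibitem{Hagiwara} K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B {\bf 282}, 253 (1987).
\bibitem{GLR} G. J. Gounaris, J. Layssac and F. M. Renard, Phys. Rev. D {\bf 61}, 073013 (2000), hep-ph/9910395.
\bibitem{CMS} CMS Collaboration, Eur. Phys. J. C {\bf 81}, 200 (2021).
\bibitem{Degrande} C. Degrande, JHEP {\bf 02}, 101 (2014), arXiv:1308.6323.
\bibitem{EHX} J. Ellis, H.-J. He and R.-Q. Xiao, arXiv:2504.13135.
\bibitem{Cepedello} R. Cepedello, F. Esser, M. Hirsch and V. Sanz, arXiv:2402.04306.
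\bibitem{EllisUV} J. Ellis {\it et al.}, arXiv:2408.12508.
\bibitem{Chang} D. Chang, W.-Y. Keung and P. B. Pal, Phys. Rev. D {\bf 51}, 1326 (1995), hep-ph/9407294.
\bibitem{GOO} B. Grzadkowski, O. M. Ogreid and P. Osland, arXiv:1603.01388.
\bibitem{Belusca} H. B\'elusca-Ma\"ito, A. Falkowski, D. Fontes, J. C. Rom\~ao and J. P. Silva, JHEP {\bf 04}, 002 (2018), arXiv:1710.05563.
\bibitem{Cordero} A. Cordero-Cid {\it et al.}, arXiv:2002.04616.
\bibitem{Hernandez} A. I. Hern\'andez-Ju\'arez, A. Moyotl and G. Tavares-Velasco, arXiv:2102.02197.
\bibitem{Moyotl} A. Moyotl, G. Tavares-Velasco and J. J. Toscano, arXiv:1505.01253.
\bibitem{Keus} V. Keus, arXiv:2610.28790.
\bibitem{Salcedo} C. Garc\'ia-Recio and L. L. Salcedo, arXiv:0903.5494.
\bibitem{Schwinger} J. Schwinger, Phys. Rev. {\bf 82}, 664 (1951).
\bibitem{Smirnov} V. A. Smirnov, {\it Applied Asymptotic Expansions in Momenta and Masses} (Springer, Berlin, 2002).
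\end{thebibliography}

\end{document}
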